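\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dist}{\operatorname{dist}}

\title[Optimal density for rational forms and generic shifts]{Optimal density for rational quadratic forms and generic shifts: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the effective Oppenheim theorem of Ghosh, Kelmer and Yu for a fixed rational indefinite quadratic form and a generic shift. The proof uses Fourier analysis in the plane in place of ergodic theorems and spectral gaps. It yields the optimal exponent $n-2$ for forms of any signature in $n\geq 3$ variables, which improves on their result for all $n\geq 5$.
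\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $Q$ be a non-degenerate indefinite quadratic form in $n\geq 3$ variables. Every \emph{shift} $\alpha\in\R^n$ gives rise to an inhomogeneous form
$$Q_\alpha(v)=Q(v+\alpha).$$
We call $Q$ \emph{rational} if some nonzero multiple of it has integer coefficients. Unless $Q$ and $\alpha$ are both rational, the values $Q_\alpha(\Z^n)$ are dense in $\R$; see Margulis and Mohammadi \cite{MM}. To measure how dense they are, one fixes a target $\xi\in\R$ and asks for which exponents $\kappa$ the system
\begin{equation}\label{e:main}
|Q_\alpha(v)-\xi|<t^{-\kappa},\qquad \|v\|\leq t
\end{equation}
has a solution $v\in\Z^n$ whenever $t$ is large.

Ghosh, Kelmer and Yu showed in \cite{GKY1} that any $\kappa<n-2$ is admissible if the form is generic and the shift is generic or rational. In \cite[Theorem 1.1]{GKY2} they treated a fixed rational form and a generic shift, and obtained all $\kappa<\kappa_0$ for an explicit $\kappa_0$ determined by the signature $(p,q)$, where $p\geq q$. Their exponent is $\kappa_0=n-2$ for $n=3,4$. For $n\geq 5$ it satisfies
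$$\kappa_0\leq \frac{2q(p-1)}{n-2}<n-2,$$
and in signature $(n-1,1)$ it equals $2$. The same exponents are recorded in the recent survey \cite{DG}, and we know of no other proof of them. For isotropic ternary forms, Kelmer \cite{Kelmer} gave a direct argument with Weyl sums, which applies to explicit Diophantine shifts and reaches $\kappa<1/8$.

The purpose of this paper is to give a simple proof of the following statement, which contains \cite[Theorem 1.1]{GKY2}.

\begin{Thm}\label{t:main}
Let $Q$ be a non-degenerate indefinite rational form in $n\geq 3$ variables, let $\xi\in\R$ and let $\kappa<n-2$. Then for almost every $\alpha\in\R^n$, the system \eqref{e:main} has a solution $v\in\Z^n$ for every sufficiently large $t$.
\end{Thm}

\begin{rem}
The exponent $n-2$ cannot be increased for any $Q$ or $\xi$; see Proposition~\ref{p:sharp}.
\end{rem}

The argument of \cite{GKY2} passes to a shrinking target problem on a quotient of $\mathrm{SO}_Q^+(\R)\ltimes\R^n$, then to an effective mean ergodic theorem, and finally to spectral gap estimates. These are obtained separately for signature $(n-1,1)$, for signature $(2,2)$ and for groups with property $(T)$. They are of interest in their own right, and we neither use nor recover them.

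Our starting point is that, after diagonalizing $Q$, two of its coefficients have the same sign. Once the other $n-2$ variables are fixed, the first inequality in \eqref{e:main} asks for a point of a shifted planar lattice in a thin annulus of area about $t^{-\kappa}$. Letting these variables vary produces up to about $t^{n-2}$ concentric annuli, and for $\kappa<n-2$ it is easy to see that their union has large area. It then suffices to show that a rotation invariant set of large area comes very close to most translates of the lattice.

\begin{Thm}\label{t:plane}
Let $a,b$ be positive integers, let $\Lambda=a^{-1/2}\Z\times b^{-1/2}\Z$, and let $m$ be the Haar probability measure on $\R^2/\Lambda$. Let $T>0$ and let $A\subseteq\{x\in\R^2 : T\leq\|x\|\leq 4T\}$ be a rotation invariant measurable set of area $|A|\geq 1$. Then for any $\eta,\delta\in(0,1)$,
$$m\big(\{z\in\R^2/\Lambda : \dist(z+\Lambda,A)>\eta\}\big)\ll \eta^{-\delta}|A|^{-1/2},$$
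with an implied constant depending only on $\Lambda$ and $\delta$.
\end{Thm}

The tools behind Theorem~\ref{t:plane} are classical. Bounding the variance of a randomly shifted lattice point count by Parseval's identity and the decay of the Fourier transform is due to Kendall \cite{Kendall}. For a single thin annulus this variance was determined by Cheng, Lebowitz and Major \cite{CLM} and by Colzani, Gariboldi and Gigante \cite{CGG}. To handle an arbitrary union of annuli, we compare a sum over the circles of radius $\sqrt l$ with an integral, using the elementary inequality from Gallagher's proof of the large sieve \cite{Gallagher}. Similar sums over spheres appear in Kovrijkine's work on periodizations \cite{Kov}. Finally, deducing a generic Oppenheim theorem from a bound for the probability that a lattice misses a large set follows Athreya and Margulis \cite{AM}, where the lattice itself is random.

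\section{Preliminaries and notation}
\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $|A|$ for the Lebesgue measure of a set $A$, and $\hat f(k)=\int f(x)e^{-2\pi i k\cdot x}dx$. Both $X\ll Y$ and $X=O(Y)$ mean that $|X|\leq CY$ for a constant $C$. Vectors are rows, and throughout $d=n-2$.

Let $\kappa>0$. We call $\alpha$ \emph{$\kappa$-good} for $(Q,\xi)$ if there is $C>0$ such that for all large $t\in\{2,4,8,\dots\}$ some $v\in\Z^n$ satisfies
$$|Q(v+\alpha)-\xi|\leq Ct^{-\kappa},\qquad \|v\|\leq Ct.$$
The $\kappa$-good shifts form a Borel set. If $\alpha$ is $\kappa$-good, then \eqref{e:main} with any exponent smaller than $\kappa$ is solvable for all large real $t$, as one sees by using the largest power of $2$ not exceeding $t/C$. So to prove Theorem~\ref{t:main} it suffices to show that for each $\kappa\in(0,d)$ almost every $\alpha$ is $\kappa$-good.

\subsection{Coordinates}\label{s:coord}
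We may assume that
\begin{equation}\label{e:form}
Q(x,y)=\frac{x_1^2}{a}+\frac{x_2^2}{b}-S(y),\qquad S(y)=\sum_{j=1}^d c_jy_j^2\qquad (x\in\R^2,\ y\in\R^d),
\end{equation}
where $a,b,c_1$ are positive integers and $c_2,\dots,c_d$ are nonzero integers.

Indeed, multiplying $Q$ and $\xi$ by the same nonzero number does not change the set of good shifts. We can thus take $Q$ to have integer coefficients and signature $(p,q)$ with $p\geq 2$, $q\geq 1$. Choose a $Q$-orthogonal basis $e_1,\dots,e_n\in\Z^n$ of $\Q^n$, ordered so that $b:=Q(e_1)>0$, $a:=Q(e_2)>0$ and $Q(e_3)<0$. Let $g$ be the integer matrix with rows $e_1,e_2,abe_3,\dots,abe_n$. Then $Q'(v)=Q(vg)/(ab)$ has the shape \eqref{e:form}. Since $\Z^ng\subseteq\Z^n$, if $\alpha$ is $\kappa$-good for $(Q',\xi/(ab))$ then $\alpha g$ is $\kappa$-good for $(Q,\xi)$, and the map $\alpha\mapsto\alpha g$ preserves sets of full measure.

\subsection{Three classical estimates}
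The first is the decay of the Bessel function (see \cite[Chapter VIII, \S1]{Stein}):
\begin{equation}\label{e:bessel}
J_0(s)=\frac1{2\pi}\int_0^{2\pi}\cos(s\cos\theta)\,d\theta\ll s^{-1/2}\qquad(s>0).
\end{equation}

The second is the divisor bound for a definite binary form: for $l\geq 1$ and any $\delta>0$,
\begin{equation}\label{e:divisor}
N(l):=\#\{u\in\Z^2 : au_1^2+bu_2^2=l\}\ll_{a,\delta} l^{\delta}.
\end{equation}
To recall why, note that each solution gives a different integer $au_1+u_2\sqrt{-ab}$ of norm $al$ in the field $\Q(\sqrt{-ab})$. This field has at most six units, and at most $\tau(al)\ll_\delta (al)^\delta$ ideals of norm $al$, where $\tau$ is the divisor function.

For the third, call $\gamma\in\R^d$ \emph{Diophantine} if for every $\delta>0$,
\begin{equation}\label{e:dioph}
\dist(k\cdot\gamma,\Z)\gg_{\gamma,\delta}\|k\|^{-d-\delta}\qquad(k\in\Z^d\setminus\{0\}).
\end{equation}
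Almost every $\gamma$ is Diophantine. This follows from the Borel--Cantelli lemma, because for $k\neq0$ and $\epsilon\geq 0$ the set $\{\gamma\in[0,1]^d:\dist(k\cdot\gamma,\Z)\leq\epsilon\}$ has measure at most $2\epsilon$, and $\sum_{k\neq 0}\|k\|^{-d-\delta}$ converges.

\section{Reduction to a lattice point problem in the plane}
In this section we deduce Theorem~\ref{t:main} from Theorem~\ref{t:plane}. Let $Q$ be as in \eqref{e:form}, fix $\kappa\in(0,d)$, and set
$$\sigma=1-\frac{\kappa}{d}\in(0,1).$$
We write the shift as $\alpha=(\beta,\gamma)\in\R^2\times\R^d$ and fix a Diophantine $\gamma$. Implied constants in this section may depend on $Q,\xi,\kappa$ and $\gamma$.

\subsection{A union of annuli}
For $t\geq 1$ let $T=\sqrt{c_1}\,t$ and $H=t^{\kappa/d}=t^{1-\sigma}$, and consider the box
$$W=\{w\in\Z^d : 2t\leq w_1\leq 3t,\ |w_j|\leq H\text{ for }2\leq j\leq d\}.$$
It contains $\gg tH^{d-1}=t^{\kappa+\sigma}$ points. For $w\in W$ put $\rho_w=\xi+S(w+\gamma)$, and let
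$$A_t=\bigcup_{w\in W}\{x\in\R^2 : \rho_w\leq\|x\|^2\leq\rho_w+t^{-\kappa}\}.$$

\begin{Lem}\label{l:area}
For all large $t$ we have $A_t\subseteq\{x: T\leq\|x\|\leq4T\}$ and $|A_t|\gg t^{\sigma/2}$.
\end{Lem}
\begin{proof}
For $w\in W$ we have
\begin{equation}\label{e:rho}
\rho_w=c_1(w_1+\gamma_1)^2+O(H^2).
\end{equation}
Since $H=o(t)$, this gives $3T^2\leq\rho_w\leq 10T^2$ for large $t$, and the inclusion follows.

Next we show that the numbers $\rho_w$ are well separated. Suppose that $w\neq w'$ are in $W$ and $|\rho_w-\rho_{w'}|\leq1$. By \eqref{e:rho} we have $t|w_1-w_1'|\ll H^2$, and as $H\leq t$ it follows that $\|w-w'\|\ll H$. Since $S$ has integer coefficients,
$$\rho_w-\rho_{w'}=S(w)-S(w')+k\cdot\gamma\in k\cdot\gamma+\Z,\qquad\text{where } k_j=2c_j(w_j-w_j').$$
Here $k$ is a nonzero integer vector with $\|k\|\ll H$, so \eqref{e:dioph} gives
$$|\rho_w-\rho_{w'}|\gg H^{-d-\sigma/2}\geq t^{-\kappa-\sigma/2}.$$
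Hence for a small constant $c>0$ the annuli $\rho_w\leq\|x\|^2\leq\rho_w+ct^{-\kappa-\sigma/2}$, with $w\in W$, are disjoint subsets of $A_t$. Each has area $\pi ct^{-\kappa-\sigma/2}$, and there are $\gg t^{\kappa+\sigma}$ of them.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:area}, for large $t$ we may apply Theorem~\ref{t:plane} to $A_t$, with $\eta=t^{-\kappa-1}$ and $\delta=\frac{\sigma}{8(\kappa+1)}$. We obtain
$$m\big(\{z : \dist(z+\Lambda,A_t)>t^{-\kappa-1}\}\big)\ll t^{\sigma/8}\,t^{-\sigma/4}=t^{-\sigma/8},$$
which is summable over $t=2^j$. Write $z=(\beta_1/\sqrt a,\beta_2/\sqrt b)$. By the Borel--Cantelli lemma, for almost every $\beta\in\R^2$ and all large $t=2^j$ there is $u\in\Z^2$ such that
$$x=\Big(\frac{u_1+\beta_1}{\sqrt a},\frac{u_2+\beta_2}{\sqrt b}\Big)$$
lies within $t^{-\kappa-1}$ of $A_t$. The points of $A_t$ have norm $O(t)$, so $\|x\|\ll t$ and $\|x\|^2=\rho_w+O(t^{-\kappa})$ for some $w\in W$. The vector $v=(u,w)\in\Z^n$ then satisfies $\|v\|\ll t+\|\beta\|$ and
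$$Q(v+\alpha)-\xi=\|x\|^2-\rho_w\ll t^{-\kappa}.$$
Thus $(\beta,\gamma)$ is $\kappa$-good for every Diophantine $\gamma$ and almost every $\beta$. By Fubini's theorem almost every $\alpha\in\R^n$ is $\kappa$-good, as required.
\end{proof}

\section{Shifted lattices and rotation invariant sets}
We now prove Theorem~\ref{t:plane}. Let $A$ and $T$ be as in its statement. Since $A$ is rotation invariant, the Fourier transform of its indicator function is radial, and averaging over rotations gives
$$\widehat{\chi_A}(k)=\Phi(\|k\|),\qquad \Phi(r)=\int_AJ_0(2\pi r\|x\|)\,dx.$$
The function $\Phi$ is real and smooth.

\begin{Lem}\label{l:sum}
We have $\sum_{l\geq1}\Phi(\sqrt l)^2\ll|A|^{3/2}$, with an absolute implied constant.
\end{Lem}
\begin{proof}
We split the sum at $l=R^2$, where $R=T|A|^{-1/2}$. As $\|x\|\geq T$ on $A$, the bound \eqref{e:bessel} gives $\Phi(r)\ll|A|(Tr)^{-1/2}$, so
$$\sum_{1\leq l\leq R^2}\Phi(\sqrt l)^2\ll\frac{|A|^2}{T}\sum_{1\leq l\leq R^2}\frac1{\sqrt l}\leq\frac{2|A|^2R}{T}=2|A|^{3/2}.$$

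For the remaining terms, Plancherel's theorem applied to $\chi_A(x)$ and to $x\chi_A(x)$ gives
\begin{equation}\label{e:planch}
2\pi\int_0^\infty\Phi(r)^2\,r\,dr=|A|,\qquad
2\pi\int_0^\infty\Phi'(r)^2\,r\,dr=4\pi^2\int_A\|x\|^2dx\ll T^2|A|.
\end{equation}
Any real $C^1$ function $\psi$ satisfies $\psi(l)\leq\int_l^{l+1}(\psi(s)+|\psi'(s)|)\,ds$. Taking $\psi(s)=\Phi(\sqrt s)^2$, summing over $l>R^2$ and substituting $s=r^2$, we get
\begin{align*}
\sum_{l>R^2}\Phi(\sqrt l)^2&\leq 2\int_R^\infty\Phi(r)^2\,r\,dr+2\int_R^\infty|\Phi(r)\Phi'(r)|\,dr\\
&\leq 2\int_0^\infty\Phi(r)^2\,r\,dr+\frac2R\int_0^\infty|\Phi(r)\Phi'(r)|\,r\,dr.
\end{align*}
By \eqref{e:planch} and the Cauchy--Schwarz inequality this is $\ll|A|+T|A|/R\leq 2|A|^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Fix a smooth function $h\geq 0$ of integral one supported in the unit disc, and let $h_\eta(x)=\eta^{-2}h(x/\eta)$. The lattice $\Lambda$ has covolume $(ab)^{-1/2}$ and dual lattice $\Lambda^*=\sqrt a\,\Z\times\sqrt b\,\Z$. Consider the smooth function on $\R^2/\Lambda$ given by
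$$F(z)=(ab)^{-1/2}\sum_{\lambda\in\Lambda}(\chi_A*h_\eta)(z+\lambda).$$
By unfolding, its Fourier coefficient at $k\in\Lambda^*$ is $\Phi(\|k\|)\hat h(\eta k)$. In particular its mean is $|A|$. On the other hand, $F$ vanishes on the set $E=\{z:\dist(z+\Lambda,A)>\eta\}$, so Parseval's identity gives
$$|A|^2\,m(E)\leq\int_{\R^2/\Lambda}(F-|A|)^2\,dm=\sum_{k\in\Lambda^*\setminus\{0\}}\Phi(\|k\|)^2\,|\hat h(\eta k)|^2.$$
For each $k$ in this sum $l=\|k\|^2$ is a positive integer, and by \eqref{e:divisor} a given $l$ occurs $N(l)\ll l^{\delta/2}$ times. Since $\hat h$ is a Schwartz function, we also have $|\hat h(\eta k)|^2\ll\|\eta k\|^{-\delta}=\eta^{-\delta}l^{-\delta/2}$. Therefore, by Lemma~\ref{l:sum},
$$|A|^2\,m(E)\ll\eta^{-\delta}\sum_{l\geq1}\Phi(\sqrt l)^2\ll\eta^{-\delta}|A|^{3/2},$$
and dividing by $|A|^2$ completes the proof.
\end{proof}

\section{An upper bound for the exponent}
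For completeness, we include the standard volume argument showing that the exponent in Theorem~\ref{t:main} is optimal.

\begin{Prop}\label{p:sharp}
Let $Q$ and $\xi$ be as in Theorem~\ref{t:main} and let $\kappa>n-2$. Then for almost every $\alpha\in\R^n$, the system \eqref{e:main} has no integer solution once $t$ is sufficiently large.
\end{Prop}
\begin{proof}
Let $B_t=\{X\in\R^n:\|X\|\leq3t,\ |Q(X)-\xi|<t^{-\kappa}\}$. In the linear coordinates $(x,y)$ of Section~\ref{s:coord}, the slice of $B_t$ at a given $y$ lies in an elliptical annulus of area $O(t^{-\kappa})$, and it is empty unless $\|y\|\ll t$. Hence $|B_t|\ll t^{n-2-\kappa}$, and the same bound holds for the measure of the projection of $B_t$ to $\R^n/\Z^n$. By the Borel--Cantelli lemma, for almost every $\alpha$ the set $\alpha+\Z^n$ misses $B_{2^j}$ for all large $j$. But if $v$ solves \eqref{e:main} with $\|\alpha\|\leq 2^j\leq t<2^{j+1}$, then $v+\alpha\in B_{2^j}$.
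\end{proof}

\end{document}
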